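# Perfect Tracking of Time-Varying Extrema Under Persistent Noise: A Sharp Half-Derivative Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract—** Unbiased extremum seeking (uES) tracks a moving optimum with vanishing error. Existing designs need noise-free measurements and, if the optimum keeps moving, unbounded update rates. We determine exactly when both requirements can be removed. Let the $m$th derivative of the input be bounded, with $m=0$ meaning no constraint, and let the measurement contain an unknown signal $d$ that does not react to the dither. Let $w$ bound the modulus of continuity of $d^{(m-1)}$, which for $m=0$ is the integral of $d$. We prove that perfect tracking is possible if and only if $\liminf_{h\to0}w(h)/\sqrt h=0$. The threshold thus lies at $m-\frac12$ derivatives of the noise. For filtered white noise, the condition is that the relative degree of the filter exceed $m$. For each $m$, one randomized design handles all noises that satisfy the condition. It converges globally and almost surely, at any assigned rate, without knowing the size of the noise or the flatness of the map. For $m=0$, it tracks diverging optima in prescribed time under every locally square-integrable noise. At the threshold, we give an explicit error floor that holds for every causal controller. Randomization is indispensable: each deterministic seeker is defeated by a noise whose derivatives up to order $m$ are arbitrarily small.

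**Index Terms—** unbiased extremum seeking, time-varying optima, measurement noise, prescribed-time control, fundamental limitations

## I. Introduction

Yilmaz, Diagne, and Krstic [1] showed that extremum seeking (ES) can track a time-varying optimum perfectly, at an asymptotic, exponential, or prescribed-time rate, even on maps that are not strongly convex. They shrink the dither while raising its frequency and the gain applied to the measurement. That gain also multiplies the noise, and [1] reports that sensor noise limits the accuracy of its experiment. Moreover, when the optimum moves persistently, the conditions of [1] force the update rate to diverge.

This raises the question of whether perfect tracking can survive a noisy sensor and a limited actuator, under any design. We answer it with a necessary and sufficient condition. The size of the noise plays no role. What matters is its roughness relative to the order of the actuator.

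### A. ES with unbiased and prescribed-time convergence

Classical ES [2] and ES with bounded update rates [3] converge to a neighborhood of the optimum. Exact convergence to a fixed optimum is obtained in [4], [5], and to a moving optimum in [1], [6]. Recent work treats flat maps by high-order Lie brackets [7] and unbiased ES under unknown delays [8]. These results assume exact values of the cost. The sensitivity of prescribed-time algorithms to arbitrarily small noise is established in [9].

### B. ES for fixed optima under noise

With bounded noise, deterministic ES gives practical stability; see [10] for a recent result. Vanishing gains give almost sure convergence under stochastic noise [11]. Random probing comes from stochastic approximation [12], [13]. Its ability to reject an arbitrary bounded noise that is independent of the probe was developed by Granichin [14], and [15] has a related ES result. We use this idea. These convergence results rely on the optimum staying still while data accumulate.

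### C. ES for time-varying optima under noise

The closest work is [16], [17], where randomized probing tracks a drifting optimum under unknown but bounded noise, with a nonzero residual error. Lower bounds for drifting objectives under independent noise in discrete time appear in [18]. To our knowledge, no earlier result achieves zero asymptotic error for a persistently moving optimum under persistent noise, or characterizes when this is possible.

### D. Methodology: Self-chirping and causal masking

A dither pulse of length $h$ with bounded $m$th derivative has amplitude of order $h^m$. Demodulating it estimates the gradient with an error of order $w(h)/h$. Averaging $\tau/h$ pulses with random directions reduces the error to order $w(h)/\sqrt{\tau h}$. This gain of half an order resembles that of Monte Carlo integration [19]. Since $w$ is unknown, our probe doubles its own frequency whenever a reading is too large. A zooming logic, in the spirit of quantized control [20], turns the estimates into perfect tracking with bounded actuation.

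For the converse, we build a random noise that masks the motion of the optimum. It must work at all frequencies at once, against a controller that adapts to its measurements. Brownian motion is too rough to serve as a Hölder-$\frac12$ noise. We use instead a series of hat functions with bounded coefficients, as in [21], and show that it can absorb a feedback-generated signal causally.

### E. Contributions

- We give a necessary and sufficient condition for perfect tracking under noise, for every actuator order and every modulus of continuity (Theorem 1), and for every rational noise spectrum (Corollary 1).
- We obtain asymptotic, exponential, and prescribed-time unbiasing under any locally square-integrable noise (Theorem 2). Unlike in [1], convergence is global, and the tuning does not involve the flatness of the map.
- We obtain perfect tracking at any assigned rate with bounded velocity, acceleration, or higher derivative of the input (Theorem 3).
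- We prove an error floor for all causal seekers (Theorem 4), and show that deterministic seekers cannot attain the threshold (Theorem 5).

### F. Organization

Section II collects tools. Section III states the problem and the main result. Section IV introduces the probe, and Sections V and VI the designs. Section VII proves the impossibility results, and Section VIII concludes.

### G. Notation

The Euclidean norm is $|\cdot|$, and $e_1$ is the first unit vector. The total variation distance between the laws of $X$ and $X'$ is $\mathrm{TV}(X,X')$. The letter $C$ denotes constants that may change between occurrences. We fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le\max\chi=1$. The hat function is $\Lambda(s)=\max\{0,1-|s-1|\}$.

## II. Preliminaries

### A. Interpolation inequalities

Let $m\ge1$, and let $f$ be a vector function with $\lambda$-Lipschitz derivative $f^{(m-1)}$. On an interval of length at least $h$,

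$$\|f^{(l)}\|_\infty\le C\big(h^{-l}\|f\|_\infty+h^{m-l}\lambda\big),\qquad 1\le l\le m.\tag{1}$$

With $s_j=\frac12+\frac j{2m}$, $j=1,\dots,m$, there is also $B\ge1$ such that

$$\sup_{[0,1]}|f'|\le B\Big(\sup_{[0,1]}|f|+\lambda\Big),\qquad \sup_{[0,3]}|f|\le B\Big(\max_j|f(s_j)|+\lambda\Big).\tag{2}$$

These standard bounds follow from Taylor's formula and the equivalence of norms on polynomials, applied to scalar projections of $f$. The constants depend only on $m$.

### B. Causal shifts of random signals

Let $W$ be a Brownian motion, and let $v$ be progressively measurable with respect to $W$, with $\int v^2dt\le Q$. Girsanov's theorem [22] and Pinsker's inequality [23] give

$$\mathrm{TV}\Big(W+\int_0^\cdot v\,dt,\ W\Big)\le\tfrac12\sqrt Q.\tag{3}$$

The next two lemmas, proved in the Appendix, replace (3) for Hölder-$\frac12$ noise. The first is an adaptive form of a classical argument on translates of product measures [24].

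**Lemma 1.** Let $X=(X_\iota)$ be a countable family of independent variables with density $p(x)=\cos^2(\pi x/2)$ on $[-1,1]$. Give each index a real time label. Let $c_\iota(X)$ be a measurable function of the coordinates whose labels are strictly smaller than that of $\iota$. If $\sum_\iota c_\iota^2\le Q$ everywhere, then $\mathrm{TV}(X+c(X),X)\le\frac\pi2\sqrt Q$.

For $\tau>0$, $k\ge1$, and $i\in\mathbb Z$, define

$$h_k=\tau2^{-k},\qquad \Lambda_{k,i}(t)=\sqrt{h_k}\,\Lambda(t/h_k-i).\tag{4}$$

The function $\Lambda_{k,i}$ vanishes up to time $ih_k$, which we take as its label.

**Lemma 2.** Let $F$ be absolutely continuous, zero on $(-\infty,0]$, and constant on $[\tau,\infty)$, with $\dot F\in L^2$. Then, on $[0,\tau]$,

$$F=\sum_{k\ge1}\sum_{0\le i<2^k}c_{k,i}\Lambda_{k,i},\qquad \sum_{k,i}c_{k,i}^2\le24^2\|\dot F\|_{L^2}^2,$$

where $c_{k,i}$ is a fixed linear combination of values of $F$ at times not later than $ih_k$.

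## III. Problem Statement

An unknown cost $J(\theta,t)$, $\theta\in\mathbb R^n$, is measured through $y=J(\theta(t),t)+d(t)$. To include white noise, we use the integrated output

$$Y(t)=\int_0^tJ(\theta(s),s)\,ds+D(t),\tag{5}$$

where $D$ is continuous and $D(0)=0$. For an ordinary noise signal, $D=\int_0^\cdot d$. Fix an integer $m\ge0$, and put $\bar m=\max\{m,1\}$.

**Assumption 1.** The functions $J$ and $\nabla J=\partial J/\partial\theta$ are continuous in $(\theta,t)$. If $m\ge1$, then $J$ has locally Lipschitz partial derivatives in $(\theta,t)$ of orders $0,\dots,m-1$. There are $\theta^*(t)$, $\kappa\ge1$, and $\rho_1,\rho_2>0$ such that, for all $(\theta,t)$,

$$(\theta-\theta^*)^T\nabla J\ge\rho_1|\theta-\theta^*|^{2\kappa},\qquad |\nabla J|\le\rho_2|\theta-\theta^*|^{2\kappa-1}.\tag{6}$$

**Assumption 2.** The derivative $\theta^{*(\bar m-1)}$ exists and is $L$-Lipschitz.

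The convex maps of [1] satisfy (6), and $\kappa$ measures their flatness. We do not require convexity, and both the shape of the map and its optimal value may vary in time. Given $L>0$ and $\mu\in(0,1]$, let $\mathcal J$ be the class of costs that satisfy both assumptions with $\rho_1/\rho_2\ge\mu$.

**Definition 1.** A *seeker* is a rule that determines $\theta(t)$ from $Y|_{[0,t]}$ and a random seed independent of $(J,D)$. For each pair $(J,D)$ under consideration, the closed loop must have a right-continuous, locally bounded solution. The solution must be unique on every interval $[0,t]$ and depend measurably on the seed and the data. The seeker has *order* $m\ge1$ with *limit* $A$ if $\theta^{(m-1)}$ is always $A$-Lipschitz. Every seeker has order $0$.

Thus order one means a bounded update rate, and order two a bounded force. Seekers may have unlimited memory and bandwidth.

A *modulus* is a nondecreasing function $w:(0,\infty)\to(0,\infty)$. Let $\mathcal D_m(w)$ be the set of $D\in C^m$ with $D(0)=0$ and $|D^{(m)}(t+h)-D^{(m)}(t)|\le w(h)$ for all $t\ge0$, $h>0$. Our main result is the following.

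**Theorem 1.** For all $n\ge1$, $m\ge0$, $L>0$, $\mu\in(0,1]$, and every modulus $w$, the following are equivalent.

- (a) Some seeker of order $m$ achieves $\theta(t)-\theta^*(t)\to0$ almost surely for every $(J,D)\in\mathcal J\times\mathcal D_m(w)$.
- (b) Some seeker of order $m$ achieves this with positive probability for every such pair.
- (c) The modulus satisfies
$$\liminf_{h\to0}\,w(h)/\sqrt h=0.\tag{7}$$

The proof is completed in Section VII-A. Our designs need (7) only locally. We call $D$ *subcritical* if $D\in C^m$ and, on every compact interval, $D^{(m)}$ has a modulus satisfying (7). For $m=0$, every $d\in L^2_{\rm loc}$ qualifies, because $|D(t+h)-D(t)|\le\sqrt h\,\|d\|_{L^2[t,t+h]}$. Table I gives examples.

**Table I. The threshold for the first three actuator orders.**

| $m$ | Bounded quantity | Perfect tracking is possible for | It is impossible for |
|---|---|---|---|
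| 0 | none required | every $d\in L^2_{\rm loc}$ | white noise |
| 1 | $\dot\theta$ | $d$ Hölder of exponent $>\frac12$ | any Hölder-$\frac12$ ball of $d$; Brownian $d$ |
| 2 | $\ddot\theta$ | $\dot d$ Hölder of exponent $>\frac12$ | any Hölder-$\frac12$ ball of $\dot d$; Brownian $\dot d$ |

**Remark 1.** The noise may be biased, unbounded, and chosen with full knowledge of the algorithm and the cost. It may not depend on the seed. Random noises independent of the seed are covered by conditioning. Theorem 5 shows that this restriction cannot be dropped.

## IV. Self-Chirping Probe

Let $\psi=\chi^{(m)}/\|\chi^{(m)}\|_{L^2}$. Then $\int_0^1\psi^2=1$, and $\psi'$ is orthogonal to polynomials of degree at most $m$.

The probe is given an interval $I$ of length $\tau$, a polynomial path $q$, a radius $a>0$, and a tolerance $\delta\in(0,1]$. It fills $I$ with consecutive pulses on intervals $[\hat t_j,\hat t_j+h_j]$. The first length $h_1$ is the largest number $\tau2^{-i}$ not exceeding $\delta\tau$.

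For pulse $j$, draw a fresh $\xi_j$ uniformly from the unit sphere and apply

$$\theta(t)=q(t)+a_j\xi_j\,\psi\Big(\frac{t-\hat t_j}{h_j}\Big),\qquad a_j=\frac{a}{\|\psi\|_\infty}\Big(\frac{h_j}{\tau}\Big)^m.\tag{8}$$

Demodulate with the same waveform:

$$Z_j=\frac n{a_j}\int\psi\Big(\frac{t-\hat t_j}{h_j}\Big)dY(t):=-\frac n{a_j}\int_0^1\psi'(s)\,Y(\hat t_j+h_js)\,ds.\tag{9}$$

If $|Z_j|\le\delta\sqrt{\tau h_j}$, keep the reading and set $h_{j+1}=h_j$. Otherwise, discard it and set $h_{j+1}=h_j/2$. When $I$ is filled, return

$$u=\hat g/|\hat g|,\qquad \hat g=\frac1\tau\sum_{j\text{ kept}}\xi_jZ_j,\tag{10}$$

with $u=e_1$ if $\hat g=0$. The input stays in the tube $\mathcal T=\{(x,t):t\in I,\ |x-q(t)|\le a\}$, and

$$|(\theta-q)^{(m)}|\le C\,a\,\tau^{-m}\tag{11}$$

however high the frequency becomes.

**Lemma 3.** Let Assumption 1 hold, let $0<\mu\le\rho_1/\rho_2$, and let $D$ be subcritical. Then the probe fills $I$ after finitely many pulses. Suppose that $z\ne0$ is determined before the probe starts and that

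$$|x-\theta^*(t)-z|\le\mu|z|/4\quad\text{for all }(x,t)\in\mathcal T.\tag{12}$$

Then, conditionally on the past,

$$\mathbb P\big(u^Tz<\mu|z|/3\big)\le C_0\,\delta\,\big(1+|z|^{1-2\kappa}\big),\tag{13}$$

where $C_0$ depends only on $n,\kappa,\rho_1,\rho_2,\mu$. In particular, it does not depend on $D$.

*Proof.* **Step 1: Termination.** Let $\Gamma=\max_{\mathcal T}|\nabla J|$. Write $Z_j=Z_j^0+Z_j^1$, where $Z_j^0$ is the value of (9) without the dither on pulse $j$. Then $Z_j^0$ does not depend on $\xi_j$. The mean value theorem and $\int\psi^2=1$ give

$$|Z_j^1|\le nh_j\Gamma.\tag{14}$$

On $I$, the $m$th derivative of $\int J(q(t),t)\,dt+D$ has a modulus $w(h)+Ch$, with $w$ satisfying (7). Subtract the Taylor polynomial of degree $m$ in (9), which $\psi'$ annihilates. The remainder is at most $h_j^m(w(h_j)+Ch_j)$. Since $a_j$ is proportional to $h_j^m$,

$$|Z_j|\le C\big(w(h_j)+h_j\big),$$

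with $C$ independent of $j$ and of the random directions.

By (7) and the monotonicity of $w$, some length $h=h_12^{-i}$ satisfies $C(w(h)+h)\le\delta\sqrt{\tau h}$. No reading is discarded at this length, so $h_j\ge h$ for all $j$. The unfilled part of $I$ is always a multiple of the current length. Hence at most $\tau/h$ pulses fill $I$ exactly.

**Step 2: Mean of the readings.** Let $\mathbb E_j$ denote expectation given everything before pulse $j$. We use the sphere-smoothing identity familiar from bandit optimization [25]. By the divergence theorem, for every real $r$,

$$n\,\mathbb E\big[\xi J(x+r\xi,t)\big]=r\operatorname*{avg}_{|v|\le1}\nabla J(x+rv,t).$$

The noise contributes nothing to the mean, since $\mathbb E_j\xi_j=0$. Therefore, with $t=\hat t_j+h_js$,

$$\mathbb E_j[\xi_jZ_j]=h_j\int_0^1\psi^2(s)\operatorname*{avg}_{|v|\le1}\nabla J\big(q(t)+a_j\psi(s)v,\,t\big)\,ds.\tag{15}$$

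As $\sum_jh_j=\tau$, it follows that

$$\bar g:=\frac1\tau\sum_j\mathbb E_j[\xi_jZ_j]=\int_{\mathcal T}\nabla J\,d\nu$$

for a random probability measure $\nu$ on $\mathcal T$.

**Step 3: Estimation error.** Put $b_j=\delta\sqrt{\tau h_j}$. The terms $\xi_jZ_j1_{\rm kept}-\mathbb E_j[\xi_jZ_j1_{\rm kept}]$ are martingale differences. Their sum has second moment at most $\mathbb E\sum_jb_j^2=\delta^2\tau^2$.

Let $\pi_j$ be the conditional probability of discarding reading $j$. We claim that

$$\big|\mathbb E_j[\xi_jZ_j1_{\rm discarded}]\big|\le\pi_j(b_j+2nh_j\Gamma).$$

If $\pi_j=1$, this follows from (15). If $\pi_j<1$, some value of $\xi_j$ gives $|Z_j|\le b_j$. Then (14) gives $|Z_j|\le b_j+2nh_j\Gamma$ for all values of $\xi_j$, which proves the claim.

At most one reading is discarded at each length, and $h_1\le\delta\tau\le\tau$. Hence

$$\mathbb E\sum_j\pi_j(b_j+2nh_j\Gamma)=\mathbb E\sum_{j\text{ discarded}}(b_j+2nh_j\Gamma)\le4\delta\tau+4n\Gamma\delta\tau.$$

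Adding the two contributions, we obtain

$$\mathbb E|\hat g-\bar g|\le\delta(5+4n\Gamma).\tag{16}$$

**Step 4: Descent direction.** Let $v=z/|z|$. By (12), the direction of $x-\theta^*(t)$ is within $\mu/2$ of $v$ throughout $\mathcal T$. Thus (6) gives, on $\mathcal T$,

$$v^T\nabla J\ge\tfrac\mu2|\nabla J|,\qquad S_0:=\rho_1(|z|/2)^{2\kappa-1}\le|\nabla J|\le\rho_2(2|z|)^{2\kappa-1}.$$

Let $S=\int|\nabla J|\,d\nu\ge S_0$. If $|\hat g-\bar g|\le\mu S_0/8$, then $v^T\hat g\ge3\mu S/8$ and $|\hat g|\le9S/8$, so $v^Tu\ge\mu/3$. Markov's inequality and (16) now give (13). ∎

We use the returned direction through the following implication, which is checked by squaring. For a unit vector $u$ and $s>0$,

$$u^Tz\ge\mu|z|/3\ \text{ and }\ |z|\ge3s/\mu\quad\Longrightarrow\quad|z-su|\le|z|-\mu s/6.\tag{17}$$

## V. Asymptotic, Exponential, and Prescribed-Time uES Under Noise

Here $m=0$ and $0<T\le\infty$. The user chooses a continuous, strictly increasing rate function $\phi$ on $[0,T)$, with $\phi(0)=1$ and $\phi(t)\to\infty$ as $t\to T$. The choices $1+t$, $e^{t}$, and $T/(T-t)$ give asymptotic, exponential, and prescribed-time convergence. The user also chooses a continuous function $\bar L(t)\ge0$ that describes the growth of the speed of the optimum. Define a dilated clock by

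$$\Phi(t)=\phi^3(t)\exp\Big(\int_0^t\bar L(s)\,ds\Big),\qquad t_k=\Phi^{-1}(k),\quad k\ge1.\tag{18}$$

**Theorem 2.** Start from any $x_1\in\mathbb R^n$. On $[t_k,t_{k+1})$, run the probe with $q\equiv x_k$, $a=1/k$, and $\delta=e^{-k}$. With its output $u_k$, set

$$x_{k+1}=x_k-k^{-1/2}u_k.\tag{19}$$

Let Assumption 1 hold on $[0,T)$, and let $\theta^*$ be locally Lipschitz with $|\dot\theta^*|\le M\bar L(t)$ for an unknown $M$. Let $D$ be subcritical on $[0,T)$, for example $d\in L^2_{\rm loc}[0,T)$. Then, almost surely,

$$\phi(t)\,|\theta(t)-\theta^*(t)|\to0\quad\text{as }t\to T.\tag{20}$$

*Proof.* **Step 1: Time transformation.** By (18), $t_k\to T$. On $[t_k,t_{k+1}]$, we have $\phi\le(k+1)^{1/3}$, and $\theta^*$ moves by at most $M\log(1+1/k)\le M/k$. Put $\mu=\rho_1/\rho_2$, $z_k=x_k-\theta^*(t_k)$, $r_k=|z_k|$, and $\epsilon_k=k^{-1/2}$.

**Step 2: Eventually correct directions.** In the $k$th tube, $|x-\theta^*(t)-z_k|\le(1+M)/k$. For large $k$, condition (12) therefore holds whenever $r_k\ge\epsilon_k$. The bound (13) is then at most $C_0e^{-k}(1+k^{\kappa-1/2})$, which is summable. By the Borel–Cantelli lemma, almost surely, for all large $k$,

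$$r_k\ge\epsilon_k\quad\Longrightarrow\quad u_k^Tz_k\ge\mu r_k/3.$$

**Step 3: Convergence to extremum.** Use (17) and $M/k=o(\epsilon_k)$. For large $k$, we get $r_{k+1}\le r_k-\mu\epsilon_k/12$ if $r_k\ge3\epsilon_k/\mu$, and $r_{k+1}\le5\epsilon_k/\mu$ otherwise. Let $R_k=6\epsilon_k/\mu$. Since $R_k-R_{k+1}=o(\epsilon_k)$, both cases give, for large $k$,

$$r_{k+1}-R_{k+1}\le\max\{0,\ r_k-R_k-\mu\epsilon_k/24\}.$$

As $\sum\epsilon_k=\infty$, eventually $r_k\le R_k$. Thus $|\theta-\theta^*|=O(k^{-1/2})$ on the $k$th interval, and $\phi|\theta-\theta^*|=O(k^{-1/6})$. ∎

**Remark 2.** The design uses none of $\kappa,\rho_1,\rho_2,M$, and no bound on the noise. When $T<\infty$, both the optimum and the noise may blow up at $T$.

## VI. uES with Bounded Actuation

### A. Design

Let $m\ge1$, and let $\phi$ be a rate function on $[0,\infty)$. With $B$ from (2), set

$$\lambda=\frac1{8B},\qquad K=\frac{48}\mu,\qquad b=\frac{2400B}{\mu^2},\tag{21}$$

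and let $N\ge48Bb/\mu$ be a multiple of $2m$. Fix a smooth step $\beta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$.

The seeker runs in stages. Stage $k$ has a start time $t_k$, a scale $\ell_k>0$, and a predictor $p_k$, which is a vector polynomial of degree less than $m$. Initially $t_0=0$, $\ell_0=1$, and $p_0$ matches the initial values of $\theta,\dots,\theta^{(m-1)}$. Define

$$\tau_k=(\lambda\ell_k/L)^{1/m},\qquad s=(t-t_k)/\tau_k,\qquad t_{k+1}=t_k+2\tau_k.\tag{22}$$

Each stage has three parts.

1. **Search, $s\in[0,1]$.** Put $x_0=0$. For $i=0,\dots,N-1$, run the probe on the first half of $[i/N,(i+1)/N]$, with
$$q=p_k+\ell_kx_i,\qquad a=\ell_k/N,\qquad\delta=\exp(-k-1/\ell_k).$$
With its output $u_i$, set $x_{i+1}=x_i-(b/N)u_i$. On the second half, move $(\theta-p_k)/\ell_k$ from $x_i$ to $x_{i+1}$ along the rescaled step $\beta$.

2. **Decision.** *Accept* the stage if $\max_i|x_i|\le2$. In that case, let $\Pi$ be the polynomial of degree less than $m$ with $\Pi(s_j)=x_{Ns_j}$ for $j=1,\dots,m$. Set $\ell_{k+1}=\ell_k/2$ if $\ell_k>1/\phi^2(t_k+1)$, and $\ell_{k+1}=\ell_k$ otherwise. If the stage is not accepted, set $\Pi=0$ and $\ell_{k+1}=2^m\ell_k$.

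3. **Transfer, $s\in[1,2]$.** Set $p_{k+1}=p_k+\ell_k\Pi(s)$ and apply
$$\theta=p_k+\ell_k\big[(1-\beta(s-1))\,x_N+\beta(s-1)\,\Pi(s)\big].$$

### B. Analysis

**Theorem 3.** This design is a seeker of order $m$ with limit $A=C(m,\mu)L$. For every initial condition, every $J\in\mathcal J$, and every subcritical $D$, almost surely

$$\phi(t)\,|\theta(t)-\theta^*(t)|\to0\quad\text{as }t\to\infty.$$

*Proof.* **Step 1: Well-posedness and actuator bound.** By induction, $\ell_k\ge1/(2\phi^2(t_k+1))$. Hence $\tau_k$ is bounded below on bounded time intervals, and $t_k\to\infty$. Every probe terminates by Lemma 3, and all pieces of $\theta$ join smoothly.

We have $p_k^{(m)}=0$ and $|x_i|\le b$, and the coefficients of $\Pi$ are bounded in terms of $m$. With (11), this gives $|\theta^{(m)}|\le C\ell_k/\tau_k^m=CL/\lambda$, where $C$ depends only on $m$ and $\mu$.

**Step 2: State transformation.** In stage $k$, define

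$$e(s)=\frac{\theta^*(t)-p_k(t)}{\ell_k},\qquad E=\sup_{[0,1]}|e|,\qquad E'=\sup_{[0,1]}|e'|,\qquad r_i=|x_i-e(i/N)|.$$

By (22), $e^{(m-1)}$ is $\lambda$-Lipschitz, so $E'\le B(E+1)$. Call the stage *correct* if, for every $i<N$,

$$r_i\ge\frac{4(1+E')}{\mu N}\quad\Longrightarrow\quad u_i^T\big(x_i-e(i/N)\big)\ge\frac{\mu r_i}3.\tag{23}$$

The premise of (23) implies (12) for $z=\ell_k(x_i-e(i/N))$, and also $|z|\ge4\ell_k/N$. By (13), the stage is incorrect with probability at most

$$Ce^{-k}\sup_{\ell>0}e^{-1/\ell}(1+\ell^{1-2\kappa}),$$

which is summable in $k$. Almost surely, all stages from some index on are correct. We consider only these stages.

**Step 3: If $E\le K$, the search finds the optimum.** Here $E'\le2BK$ and $1+E'\le b$. If $r_i\ge4b/(\mu N)$, then (17), (21), and (23) give

$$r_{i+1}\le r_i-\frac{\mu b/6-2BK}N\le r_i-\frac{2K}N.$$

Otherwise, $r_{i+1}\le6b/(\mu N)\le\lambda$. Since $r_0\le E$, induction gives

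$$r_i\le\max\{\lambda,\ E-2Ki/N\}.\tag{24}$$

In particular, $r_i\le\lambda$ for $i\ge N/2$. Moreover, if $E\le1$, then $|x_i|\le|e(i/N)|+r_i\le2$ for all $i$, so the stage is accepted.

**Step 4: If $E>K$, the stage is not accepted.** Suppose that all $|x_i|\le2$. Choose $s^*\in[0,1]$ with $e(s^*)=Ev$ and $|v|=1$. Take a subinterval of $[0,1]$ of length $\gamma=\mu/(48B)$ that contains $s^*$. Since $E'\le2BE$ and $2\le\mu E/24$, every $i/N$ in this subinterval satisfies

$$|e(i/N)-x_i-Ev|\le\mu E/12.$$

Thus $r_i\ge E/2\ge4(1+E')/(\mu N)$, and the direction of $e(i/N)-x_i$ is within $\mu/6$ of $v$. By (23),

$$v^T(x_{i+1}-x_i)\ge\frac{\mu b}{6N}.$$

This holds for at least $N\gamma-1\ge N\gamma/2$ consecutive indices $i<N$. The total displacement is at least $\mu b\gamma/12>4$, which contradicts $|x_i|\le2$.

**Step 5: Eventually all stages are accepted.** In an accepted stage, $E\le K$ by Step 4. Then (24) gives $|e(s_j)-\Pi(s_j)|\le\lambda$ for all $j$, and (2) gives

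$$\sup_{[0,3]}|e-\Pi|\le2B\lambda=\tfrac14.\tag{25}$$

The next search takes place within $s\in[2,3]$, and $\ell_{k+1}\ge\ell_k/2$. The next stage therefore has $E\le1$ and is accepted. By induction, so are all later stages.

It remains to exclude that no stage from some $k_0$ on is accepted. In that case, $p_k$ is fixed and $\tau_k$ doubles at each stage, so the $k$th search ends by time $t_{k_0}+3\tau_k$. Taylor's formula at $t_{k_0}$ gives

$$E\le\frac{C(1+\tau_k^{m-1})+L(3\tau_k)^m/m!}{L\tau_k^m/\lambda}\ \longrightarrow\ \frac{3^m}{m!}\lambda\le\frac9{16}.$$

Eventually $E\le1$, which contradicts Step 3.

**Step 6: Convergence to extremum.** In all late stages, $E\le1$ and $|x_i|\le2$. By (2) and (25), $e$ and $\Pi$ are bounded on $[0,3]$. Hence $|\theta-\theta^*|\le C\ell_k$ throughout stage $k$.

The scales are eventually nonincreasing, and they tend to zero because $\phi(t_k+1)\to\infty$. There are infinitely many stages without halving, since otherwise $\sum\tau_k<\infty$. For $t$ in a late stage $k$, let $j\le k$ be the last stage without halving. Then

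$$t-t_j\le2\tau_j\Big(1+\sum_{i\ge0}2^{-i/m}\Big)\le1$$

once $j$ is large. Therefore $\ell_k\le\ell_j\le1/\phi^2(t_j+1)\le1/\phi^2(t)$, which proves the claim. ∎

**Remark 3.** The limit $A$ is independent of the dimension, the flatness, the noise, and the assigned rate. Its dependence on $L$ is optimal, since $A<L$ cannot track an optimum with $\theta^{*(m)}\equiv Le_1$. We have not optimized $C(m,\mu)$.

## VII. Limits of Unbiasing

### A. An error floor at the threshold

**Theorem 4.** Let $m\ge0$ and $\kappa\ge1$ be integers, let $\sigma>0$ and $A\ge L>0$, and put $w(h)=\sigma\min\{\sqrt h,1\}$. There is $c>0$, depending only on $m$ and $\kappa$, with the following property. Suppose that $0<\varepsilon\le cL$ and

$$\varepsilon^{4\kappa+1}\le c\,\sigma^2L\quad(m=0),\qquad\varepsilon^{4\kappa-2+1/m}\le c\,\frac{\sigma^2L^{1/m}}{A^2}\quad(m\ge1).\tag{26}$$

For every seeker of order $m$ (with limit $A$, if $m\ge1$), there are a cost $J=|\theta-\theta^*(t)|^{2\kappa}$ in $\mathcal J$ and a noise $D\in\mathcal D_m(w)$ such that

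$$\limsup_{t\to\infty}|\theta(t)-\theta^*(t)|\ge\varepsilon\quad\text{almost surely}.$$

*Proof.* **Step 1: Random optimum and random noise.** Let $\tau=(\|\chi^{(\bar m)}\|_\infty\varepsilon/L)^{1/\bar m}$. For small $c$, we have $\tau\le1$. With independent fair signs $\varsigma_j$, define

$$\theta^*(t)=\varepsilon\sum_{j\ge0}\varsigma_j\,\chi(t/\tau-j)\,e_1.$$

Then Assumption 2 holds, and (6) holds with $\rho_1=\rho_2=2\kappa$.

Take independent variables $X_{k,i}$ with the density of Lemma 1. Using (4), define

$$D^{(m)}=\frac\sigma{14}\sum_{k\ge1}\sum_{i\ge0}X_{k,i}\Lambda_{k,i},\tag{27}$$

with zero initial conditions. The inner sum is bounded by $\sqrt{h_k}$ and has Lipschitz constant at most $2/\sqrt{h_k}$. The increment of the double sum over a time $h$ is thus at most

$$\sum_k\min\{2\sqrt{h_k},\ 2h/\sqrt{h_k}\}\le14\sqrt{\min\{h,\tau\}}.$$

Hence $D\in\mathcal D_m(w)$ for every realization.

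Fix a window $I_j=[j\tau,(j+1)\tau)$. Condition on the seed, the earlier signs, and the coefficients with labels before $j\tau$. Let $X$ collect the coefficients with labels in $I_j$. For $\varsigma_j=\pm1$, denote the cost and its optimum by $J_\pm$ and $\theta^*_\pm$. Let $\mathcal S_\pm$ be the set of values of $X$ for which the corresponding closed loop satisfies $\sup_{I_j}|\theta-\theta_\pm^*|<\varepsilon$.

**Step 2: Energy of the distinguishing signal.** Let $\theta$ be the closed-loop input for $\varsigma_j=+1$. On $I_j$, put

$$H(t)=J_+(\theta(t),t)-J_-(\theta(t),t),\qquad F(t)=\frac{d^m}{dt^m}\int_{j\tau}^tH(s)\,ds.$$

Both functions vanish near $j\tau$, and we extend them by zero to earlier times. The function $F$ is Lipschitz, with $\dot F=H^{(m)}$.

Let $X\in\mathcal S_+$, so that $|\theta|\le2\varepsilon$ on $I_j$. If $m=0$, then $|H|\le C\varepsilon^{2\kappa}$. If $m\ge1$, put $h=(\varepsilon/A)^{1/m}$. We have $h\le\tau$, because $A\ge L$ and $\|\chi^{(m)}\|_\infty\ge1$. By (1), the $l$th derivatives of $\theta$ and $\theta^*_\pm$ are at most $C\varepsilon h^{-l}$ for $l\le m$. Leibniz's rule then gives

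$$|H^{(l)}|\le C\varepsilon^{2\kappa}h^{-l}\quad(l\le m),\qquad\text{so}\qquad|H^{(m)}|\le C\varepsilon^{2\kappa-1}A.\tag{28}$$

In both cases, (26) yields

$$\int_{I_j}\dot F^2\,dt\le Q:=Cc\,\sigma^2\quad\text{on }\mathcal S_+.\tag{29}$$

For arbitrary $X$, let $\tilde F$ be $F$ frozen at the first time that $\int_{j\tau}^t\dot F^2$ reaches $Q$, or at the end of the window if this comes first. Then $\int\dot{\tilde F}^2\le Q$ always, and $\tilde F=F$ on $I_j$ when $X\in\mathcal S_+$.

**Step 3: Causal masking.** Expand $\tilde F$ on $I_j$ by Lemma 2, after translating time, and define

$$\tilde X_{k,i}=X_{k,i}+\frac{14}\sigma c_{k,i}.$$

The coefficient $c_{k,i}$ depends on $\tilde F$ only up to the label of $\Lambda_{k,i}$. By causality of the closed loop, it depends on $D$ only up to that time. By (27), it is therefore a function of coefficients with strictly smaller labels. Lemmas 1 and 2 give

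$$\mathrm{TV}(\tilde X,X)\le\frac\pi2\cdot\frac{14\cdot24}\sigma\sqrt Q\le\frac12$$

for sufficiently small $c$.

**Step 4: Indistinguishability.** Suppose that $X\in\mathcal S_+$ and $\tilde X\in\mathcal S_-$. Up to the end of $I_j$, the noise generated by $\tilde X$ is $D+\int H$. With the input $\theta$, the pairs $(J_+,D)$ and $(J_-,D+\int H)$ produce the same output (5). By uniqueness, they have the same closed-loop input on $I_j$. This input cannot stay at distance less than $\varepsilon$ from both optima, which are $2\varepsilon$ apart at the peak of $\chi$.

Thus $X\in\mathcal S_+$ implies $\tilde X\notin\mathcal S_-$, and

$$\mathbb P(X\in\mathcal S_+)\le\mathbb P(\tilde X\notin\mathcal S_-)\le1-\mathbb P(X\in\mathcal S_-)+\tfrac12.$$

Averaging over $\varsigma_j$, the conditional probability that $\sup_{I_j}|\theta-\theta^*|<\varepsilon$ is at most $3/4$.

**Step 5: Persistent error.** The conditioning in Step 1 determines the outcomes of all earlier windows. The probability of success in $N$ given consecutive windows is therefore at most $(3/4)^N$. Almost surely, infinitely many windows fail. By Fubini's theorem, some fixed realization of the signs and coefficients has this property for almost every seed. ∎

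*Proof of Theorem 1.* Theorem 2, with $T=\infty$ and $\bar L\equiv L$, and Theorem 3 show that (c) implies (a). Clearly (a) implies (b). If (c) fails, then positivity and monotonicity of $w$ give $w(h)\ge\sigma\min\{\sqrt h,1\}$ for some $\sigma>0$ and all $h>0$. Theorem 4, with $A$ enlarged to be at least $L$, then shows that (b) fails. ∎

### B. Filtered white noise

**Corollary 1.** Let $d$ be white noise passed through a nonzero proper rational filter $G(s)$ of relative degree $r_G$. That is, $D=G(s)[W]$ with zero initial state, where $W$ is a Brownian motion independent of the seed. Some seeker of order $m$ achieves $\theta-\theta^*\to0$ almost surely for every $J\in\mathcal J$ if and only if $r_G>m$.

*Proof.* If $r_G>m$, every path of $D$ is in $C^{m+1}$ and hence subcritical. Theorems 2 and 3 apply.

Let $r_G\le m$. Use the random optimum of Theorem 4 with $\kappa=1$, and condition on $W$ up to time $j\tau$ in place of the earlier coefficients. Define $v=G^{-1}(s)[H]$ on $I_j$, with zero initial state. The inverse filter is a polynomial of degree $r_G$ plus a strictly proper part. Thus $v$ is causal and, since $\tau\le1$,

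$$\|v\|_{L^2(I_j)}\le C\sum_{l\le r_G}\|H^{(l)}\|_{L^2(I_j)}.$$

By the bounds on $H$ in Step 2, the right side is at most $1$ on $\mathcal S_+$ for sufficiently small $\varepsilon$. Set $v$ to zero once $\int v^2$ reaches $1$. On $\mathcal S_+$, replacing $W$ by $W+\int v$ replaces $D$ by $D+\int H$ up to the end of $I_j$. By (3), the total variation distance is at most $1/2$. Steps 4 and 5 then give a fixed optimum trajectory for which tracking fails almost surely. ∎

### C. Deterministic seekers

**Theorem 5.** Let $\sigma>0$ and let $\kappa\ge1$ be an integer. For every deterministic seeker of order $m$, there are a constant $\theta^*$ and a noise with $\max_{l\le m}\|d^{(l)}\|_\infty\le\sigma$ such that $\theta(t)\not\to\theta^*$ for the cost $|\theta-\theta^*|^{2\kappa}$.

*Proof.* Let $\theta_0$ be the closed-loop input for $\theta^*=0$ and $d=0$. If $\theta_0\not\to0$, we are done. Otherwise $\theta_0$ is bounded, and by (1) so are its derivatives up to order $m$. Put

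$$d(t)=|\theta_0(t)|^{2\kappa}-|\theta_0(t)-\varepsilon e_1|^{2\kappa}.$$

This is a polynomial in $\theta_0(t)$ with coefficients $O(\varepsilon)$, so the required bounds hold for small $\varepsilon>0$. With this noise and $\theta^*=\varepsilon e_1$, the input $\theta_0$ produces the same output as before. By uniqueness, $\theta=\theta_0\to0\ne\theta^*$. ∎

The noise in Theorem 5 is subcritical, so Theorems 2 and 3 reject it. The case $m=0$ shows that no deterministic uES, however tuned, remains unbiased under all bounded noises of a given small size. Applying the proof seed by seed shows the same for a randomized seeker whose seed is known to the noise.

## VIII. Conclusion

Perfect tracking of a moving extremum with an actuator of order $m$ is possible exactly when the $m$th derivative of the integrated noise has a modulus satisfying (7). Under this condition, one randomized design converges globally at any assigned rate, whatever the size of the noise. Otherwise, every causal design has a positive error floor.

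Like the chirped designs of [1], ours use unboundedly growing probing frequencies. Their guarantee is almost sure convergence after a random transient, rather than uniform stability. We have not shown that the floor (26) is attained. Matching upper bounds at the threshold, and extensions to plants with unknown dynamics and to Nash equilibrium seeking, remain open.

## Appendix

### A. Proof of Lemma 1

We may assume $\frac\pi2\sqrt Q<1$. Extend $p$ by zero, and let $\varrho(c)=\int\sqrt{p(x)p(x+c)}\,dx$. The function $\sqrt p$ is absolutely continuous, with $\|(\sqrt p)'\|_{L^2}^2=\pi^2/4$. Hence

$$1-\varrho(c)=\tfrac12\big\|\sqrt{p(\cdot+c)}-\sqrt p\big\|_{L^2}^2\le\pi^2c^2/8.$$

First shift only finitely many coordinates, and condition on all others. Order the shifted coordinates by their labels, and extend each $c_\iota$ by clipping its arguments to $[-1,1]$. The map $x\mapsto x+c(x)$ is triangular, so it is a bijection that preserves Lebesgue measure. The Hellinger affinity between the shifted and unshifted laws is therefore

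$$\alpha=\int\prod_\iota\sqrt{p(x_\iota)\,p(x_\iota+c_\iota(x))}\,dx.$$

Dividing each factor by $\varrho(c_\iota(x))>0$ turns the integrand into a probability density, as one sees by integrating from the last coordinate to the first. Consequently,

$$\alpha\ge\inf_x\prod_\iota\varrho(c_\iota(x))\ge1-\pi^2Q/8.$$

Le Cam's inequality [23] gives $\mathrm{TV}\le\sqrt{2(1-\alpha)}\le\frac\pi2\sqrt Q$. This bound persists after averaging over the conditioned coordinates.

Now let the finite set of shifted coordinates increase to the whole index set. The shifted sequences converge coordinatewise to $X+c(X)$, so their laws converge weakly. Total variation distance is lower semicontinuous under weak convergence, which completes the proof. ∎

### B. Proof of Lemma 2

For $k\ge0$, let $h_k=\tau2^{-k}$. Let $P_kF$ be the piecewise linear function whose value at the node $(i+1)h_k$ is the extrapolation $2F(ih_k)-F((i-1)h_k)$. Then $P_0F=0$ on $[0,\tau]$, and $P_kF\to F$ uniformly. Thus $F=\sum_{k\ge1}(P_kF-P_{k-1}F)$ on $[0,\tau]$.

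The $k$th term is piecewise linear on the grid of mesh $h_k$. It equals $\sum_ic_{k,i}\Lambda_{k,i}$, where $\sqrt{h_k}\,c_{k,i}$ is its value at $(i+1)h_k$. Put

$$\Delta_i=F(ih_k)-2F((i-1)h_k)+F((i-2)h_k).$$

Direct substitution gives

$$\sqrt{h_k}\,c_{k,i}=\begin{cases}2\Delta_i+\Delta_{i-1},&i\text{ odd},\\ \Delta_i+\Delta_{i-1}+\frac12\Delta_{i-2},&i\text{ even}.\end{cases}$$

Hence $c_{k,i}$ uses no value of $F$ after time $ih_k$, and it vanishes for $i\le0$. Terms with $i\ge2^k$ vanish on $[0,\tau]$. Moreover,

$$\Big(\sum_ic_{k,i}^2\Big)^{1/2}\le\tfrac72\,\alpha_k,\qquad\alpha_k^2:=\sum_i\Delta_i^2/h_k.$$

Let $f_k$ be the step function obtained by averaging $\dot F$ over the cells of mesh $h_k$. Then $\alpha_k=\|f_k-f_k(\cdot-h_k)\|_{L^2}$. The functions $g_0=f_0$ and $g_k=f_k-f_{k-1}$ are orthogonal, and $\sum_k\|g_k\|_{L^2}^2\le\|\dot F\|_{L^2}^2$.

Since $f_{k-1}$ is constant on cells of length $2h_k$, we have $\|f_{k-1}-f_{k-1}(\cdot-h_k)\|_{L^2}=\alpha_{k-1}/\sqrt2$. Therefore

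$$\alpha_0\le2\|g_0\|_{L^2},\qquad\alpha_k\le2^{-1/2}\alpha_{k-1}+2\|g_k\|_{L^2}.$$

Young's convolution inequality gives $(\sum_k\alpha_k^2)^{1/2}\le2(1-2^{-1/2})^{-1}\|\dot F\|_{L^2}$. The claim follows because $7/(1-2^{-1/2})<24$. ∎
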